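\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{te}{Theorem}[section]
\newtheorem{de}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\GR}{\Gamma_{\mathbb{R}}}
\newcommand{\re}{\operatorname{Re}}

\title{\bf Baxter operator at zero coupling\\ and Archimedean $L$-factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In this note we simplify the proof of a theorem of Gerasimov, Lebedev and
Oblezin: a Gaussian element of the spherical Hecke algebra of
$GL(\ell+1,\RR)$ descends to the Baxter operator of the open Toda chain, and
it multiplies Whittaker functions by the local Archimedean $L$-factor. We get
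both assertions from one descent formula, valid for any Toda coupling
constant. At coupling one the formula is the first assertion. At coupling zero
its kernel splits into $GL(1)$ factors, and the second assertion reduces to
Euler's integral. The proof covers all complex spectral parameters and the
whole half-plane of absolute convergence.
\end{abstract}

\section{Introduction}

Baxter's $\CQ$-operators come from exactly solvable lattice models \cite{Ba}.
Pasquier and Gaudin \cite{PG} found an integral operator of this kind for the
periodic Toda chain. Gerasimov, Lebedev and Oblezin \cite{GLO1} treated the
open chain and traced its Baxter operator to the function
$|\det g|^{s+\ell/2}e^{-\pi{\rm Tr}\,g^tg}$ on $GL(\ell+1,\RR)$. Their main
result \cite[Theorem 5.1]{GLO1} has two parts: i) convolution with this
function descends to the Baxter operator, and ii) its eigenvalue on a
Whittaker function is the local Archimedean $L$-factor.

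In the proofs known to us each part has its own computation. Part i) is a
Gaussian integration over the unipotent subgroup. For part ii) there are two
arguments in \cite{GLO1}. One identifies the Whittaker function with
Givental's integral \cite{Gi} and commutes the Baxter operator with the
recursion over the rank by a nonlinear change of variables. The other uses
uniqueness of the spherical vector and evaluates a spherical transform through
the Cartan and Iwasawa decompositions. The shortest version we know is
\cite[Proposition 2.1 and Corollary 2.1]{GLO2}. It avoids the Cartan
decomposition, but keeps the uniqueness argument and a second Gaussian
integration over the unipotent subgroup. The Whittaker vector is a
distribution, and its interchange with the integral over the group is left
implicit there.

In this note we show that the second computation can be dropped. The
integration that proves i) works equally well when the character of the
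unipotent subgroup is trivial, that is, when the Toda coupling is zero. The
Baxter operator then becomes a product of $\ell+1$ operators in one variable,
and exponentials are its eigenfunctions with the required eigenvalue. The
Whittaker function is an integral of right translates of such an exponential,
so it has the same eigenvalue. We need no recursion over the rank, no
multiplicity one theorem, no zonal spherical functions and no asymptotics of
Whittaker functions. Where the defining integral of the Whittaker function
diverges, one application of Cauchy's formula gives both the identity and the
absolute convergence of the convolution. Apart from the Iwasawa decomposition,
we quote only the classical facts that define the Weyl group invariant
Whittaker function (Theorem \ref{classical}).

The individual ingredients are known. The integration in Proposition
\ref{descent} is that of \cite{GLO1}, with a coupling constant inserted. We
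write it in Bartlett's triangular coordinates \cite{Bar}, in which all the
Gaussians are standard. Corollary \ref{free} is the Gamma integral of the cone
of positive matrices \cite{Se}, \cite{Gin}, and it underlies the spherical
Godement--Jacquet integral \cite{GJ}. Convolving in the principal series and
then taking the Jacquet integral is also the method of Humphries \cite{Hu} and
of Ishii and Miyazaki \cite{IM}, who treat non-spherical representations as
well. The weight $1+z^2$ in Cauchy's formula is borrowed from Newman
\cite{Ne}. Our contribution is the deduction of ii) from the descent formula,
together with the short treatment of convergence.

The note is organized as follows. Section 2 fixes the notation and recalls the
Whittaker function. Section 3 contains the descent formula. The theorem of
\cite{GLO1} is stated and proved in Section 4 as Theorem \ref{main}.

\section{Whittaker functions on $GL(\ell+1,\RR)$}

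\subsection{Iwasawa coordinates}

Put $n=\ell+1$, $G=GL(n,\RR)$ and $K=O(n)$, and let $N$ be the group of lower
triangular unipotent matrices. For $x\in\RR^n$ write
$e^x={\rm diag}(e^{x_1},\ldots,e^{x_n})$. We also set
\[
\rho_j=\frac{\ell}{2}+1-j\quad(1\le j\le n),\qquad
\GR(z)=\pi^{-z/2}\,\Gamma(z/2).
\]
Every $h\in G$ is uniquely a product $ke^yu$ with $k\in K$, $y\in\RR^n$,
$u\in N$. The Haar measure and the convolution are normalized as in
\cite{GLO1}:
\begin{equation}\label{haar}
dh=dk\,dy\prod_{i>j}e^{y_i-y_j}\,du_{ij},\qquad
(\phi*f)(g)=\int_G\phi(gh^{-1})\,f(h)\,dh,
\end{equation}
where $K$ has volume one. The operator $f\mapsto\phi*f$ commutes with right
translations.

For a \emph{coupling constant} $c\in\RR$, let $\CF_c$ be the space of
measurable functions on $G$ such that
\begin{equation}\label{equiv}
f(kgu)=\chi_c(u)f(g),\qquad
\chi_c(u)=\exp\Big\{2\pi\imath c\sum_{j=1}^{\ell}u_{j+1,j}\Big\},
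\end{equation}
for all $k\in K$ and $u\in N$. Such a function is determined by the values
$f(e^x)$.

\subsection{Jacquet integral}

The spherical vector of the principal series with parameter $\nu\in\CC^n$ is
the function
\[
\varphi_\nu\in\CF_0,\qquad
\varphi_\nu(ke^xu)=e^{\langle\nu+\rho,x\rangle}.
\]
Let $w_0$ be the permutation matrix that reverses the order of the
coordinates, and let $du=\prod_{i>j}du_{ij}$. In the cone
$\re\nu_1>\cdots>\re\nu_n$, the matrix element between the spherical and the
Whittaker vector is the Jacquet integral
\begin{equation}\label{jacquet}
\Phi_\nu(g)=b(\nu)\int_N\varphi_\nu(guw_0)\,\chi_1(u)^{-1}du,\qquad
b(\nu)=\prod_{i<j}\GR(1+\nu_i-\nu_j).
\end{equation}
Its convergence, and its meaning for other $\nu$, are given by two classical
results.

\begin{te}\label{classical}
a) {\rm (Gindikin--Karpelevich \cite{GK})} For real $r_1>\cdots>r_n$,
\begin{equation}\label{gk}
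b(r)\int_N\varphi_r(guw_0)\,du=\varphi_{w_0r}(g)\prod_{i<j}\GR(r_i-r_j).
\end{equation}

\noindent b) {\rm (Jacquet \cite{J})} The function $\Phi_\nu(g)$ extends to a
continuous function on $\CC^n\times G$ which is entire in $\nu$ and symmetric
in $\nu_1,\ldots,\nu_n$.
\end{te}

See also \cite{BHM} for b), and \cite[Section 1.2]{IS} for the factor
$b(\nu)$; the conventions of \cite{IS} become ours under $g\mapsto g^t$. The
function $\Phi_\nu\in\CF_1$ is the modified Whittaker function of \cite{GLO1}.
The Toda eigenfunction is $e^{-\langle\rho,x\rangle}\Phi_\nu(e^x)$.

\section{Baxter operator with a coupling constant}

\begin{de}
For $s\in\CC$, the universal Baxter operator of {\rm\cite{GLO1}} is
convolution with the $K$-biinvariant function
\begin{equation}\label{phi}
\phi_s(g)=2^n\,|\det g|^{s+\ell/2}\,e^{-\pi{\rm Tr}\,g^tg}.
\end{equation}
The Baxter operator with coupling $c$ is the integral operator on $\RR^n$ with
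kernel
\begin{equation}\label{kernel}
\CQ^{(c)}_s(x,y)=2^n\exp\Big\{\sum_{i=1}^n(s+\rho_i)(x_i-y_i)
-\pi\sum_{i=1}^ne^{2(x_i-y_i)}
-\pi c^2\sum_{j=1}^{\ell}e^{2(y_j-x_{j+1})}\Big\}.
\end{equation}
\end{de}

The operator denoted $\CQ_0^{\mathfrak{gl}_{\ell+1}}(\lambda)$ in \cite{GLO1}
is $\CQ^{(1)}_{\imath\lambda}$.

\begin{prop}\label{descent}
Let $f\in\CF_c$. Wherever $\phi_s*f$ converges absolutely, it satisfies
\eqref{equiv} and
\begin{equation}\label{desc}
(\phi_s*f)(e^x)=\int_{\RR^n}\CQ^{(c)}_s(x,y)\,f(e^y)\,dy.
\end{equation}
It converges absolutely on $Ke^xN$ if and only if
$\int|\CQ^{(0)}_s(x,y)f(e^y)|\,dy<\infty$.
\end{prop}

\noindent{\it Proof}. The law \eqref{equiv} is preserved because $\phi_s$ is
left $K$-invariant and convolution commutes with right translations. In
\eqref{haar} put $g=e^x$ and $h=ke^yu^{-1}$; inversion preserves $du$. For
fixed $y$, replace $u$ by the triangular matrix
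\[
t=e^xue^{-y},\qquad t_{ii}=e^{x_i-y_i},\qquad
t_{ij}=e^{x_i-y_j}u_{ij}\quad(i>j).
\]
The measure and both factors of the integrand split over the entries of $t$:
\begin{align*}
dh&=dk\,dy\prod_{i>j}\frac{dt_{ij}}{t_{ii}},\\
\phi_s(e^xh^{-1})=\phi_s(t)&=\prod_i2\,t_{ii}^{\,s+\ell/2}
\prod_{i\ge j}e^{-\pi t_{ij}^2},\\
f(h)&=f(e^y)\prod_{j=1}^{\ell}e^{-2\pi\imath\,\xi_jt_{j+1,j}},
\qquad \xi_j=c\,e^{y_j-x_{j+1}}.
\end{align*}
The function $e^{-\pi\tau^2}$ is its own Fourier transform. So the integral
over $t_{j+1,j}$ gives $e^{-\pi\xi_j^2}$, and the integral over any other
entry below the diagonal gives $1$. The power of $t_{ii}$ is
$s+\ell/2-(i-1)=s+\rho_i$. This proves \eqref{desc}. For the nonnegative
functions $|\phi_s|=\phi_{\re s}$ and $|f|\in\CF_0$, the same calculation
needs no convergence assumption, and it gives the last assertion. $\Box$

\begin{cor}\label{free}
If $\re s>\max_j\re\nu_j$, then $\phi_s*\varphi_\nu$ converges absolutely on
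$G$, and
\begin{equation}\label{eigenfree}
\phi_s*\varphi_\nu=L_\infty(s,\nu)\,\varphi_\nu,\qquad
L_\infty(s,\nu)=\prod_{j=1}^n\GR(s-\nu_j).
\end{equation}
\end{cor}

\noindent{\it Proof}. Take $c=0$ and $f=\varphi_\nu$. With
$\tau_j=e^{x_j-y_j}$, the right side of \eqref{desc} is
\[
\varphi_\nu(e^x)\prod_{j=1}^n\,2\int_0^\infty
\tau_j^{\,s-\nu_j}e^{-\pi\tau_j^2}\,\frac{d\tau_j}{\tau_j}.
\]
The $j$-th factor is Euler's absolutely convergent integral for
$\GR(s-\nu_j)$. $\Box$

\section{Universal Baxter operator and the local $L$-factor}

\subsection{The main theorem}

\begin{te}[Gerasimov--Lebedev--Oblezin]\label{main}
i) On functions in $\CF_1$, convolution with $\phi_s$ descends to the Baxter
operator $\CQ^{(1)}_s$. That is, \eqref{desc} holds with $c=1$ whenever the
convolution converges absolutely.

\noindent ii) Let $\nu\in\CC^n$ and $\re s>\max_j\re\nu_j$. Then
$\phi_s*\Phi_\nu$ converges absolutely at every $g\in G$, and
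\begin{equation}\label{eigen}
(\phi_s*\Phi_\nu)(g)=\prod_{j=1}^{n}\pi^{-\frac{s-\nu_j}{2}}\,
\Gamma\Big(\frac{s-\nu_j}{2}\Big)\;\Phi_\nu(g).
\end{equation}
\end{te}

The formula printed in \cite[Theorem 5.1]{GLO1}, with arguments
$(\imath\lambda-\imath\gamma_j+\rho_j)/2$, is \eqref{eigen} for
$s=\imath\lambda$ and $\nu=\imath\gamma-\rho$. In this labelling the spherical
vector is $ke^xu\mapsto e^{\imath\langle\gamma,x\rangle}$, as in the spherical
transform of \cite[Section 5.1]{GLO1}. If $\gamma$ denotes instead the Toda
spectral parameter, then $\nu=\imath\gamma$ and the shift by $\rho$ must be
omitted, as it is in \cite{GLO2}. The theorem covers both labellings, since
$\nu$ is arbitrary.

\medskip
\noindent{\it Proof}. {\it i)} This is Proposition \ref{descent} for $c=1$.

\smallskip
\noindent{\it ii)} Fix $s$ and $g$, and put $\sigma=\re s$, $r=\re\nu$.
Suppose first that the $r_j$ are distinct. Both sides of \eqref{eigen} are
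symmetric in $\nu$, so we may assume $r_1>\cdots>r_n$. Since convolution
commutes with right translations, \eqref{jacquet} and \eqref{eigenfree} give
\[
(\phi_s*\Phi_\nu)(g)
=b(\nu)\int_N(\phi_s*\varphi_\nu)(guw_0)\,\chi_1(u)^{-1}du
=L_\infty(s,\nu)\,\Phi_\nu(g).
\]
To justify the change in the order of integration, take absolute values in the
double integral. This replaces $\phi_s$, $\varphi_\nu$, $\chi_1$ by
$\phi_\sigma$, $\varphi_r$, $1$, and $|b(\nu)|\le b(r)$. By \eqref{eigenfree}
and \eqref{gk} the resulting double integral is finite, and we get
\begin{equation}\label{bound}
(|\phi_s|*|\Phi_\nu|)(g)\le L_\infty(\sigma,r)\,
\max_{w\in S_n}\varphi_{wr}(g)\,\prod_{i<j}\GR(|r_i-r_j|).
\end{equation}
Written in this form, the bound holds for any ordering of the distinct numbers
$r_j$.

Now let $\nu$ be arbitrary, and put $\nu(z)=\nu+\varepsilon z\rho$ for
$|z|\le1$. Choose $\varepsilon>0$ so small that $\sigma>\max_j\re\nu_j(z)$ on
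this closed disc, and that every nonzero $|r_i-r_j|$ is at least
$n\varepsilon$. For $i\ne j$ we have $1\le|\rho_i-\rho_j|\le n-1$, and hence
\[
|\re\nu_i(z)-\re\nu_j(z)|\ge\varepsilon\,|\re z|.
\]
So the case already proved applies to $\nu(z)$ at every point $z\ne\pm\imath$
of the unit circle. As $\GR$ has a simple pole at $0$, the bound \eqref{bound}
at these points is $O(|\re z|^{-d})$, where $d=n(n-1)/2$. On the circle
$|1+z^2|=2|\re z|$. Therefore
\begin{equation}\label{sup}
|1+z^2|^d\,(|\phi_s|*|\Phi_{\nu(z)}|)(g)\quad
\text{is bounded for } |z|=1,\ z\ne\pm\imath.
\end{equation}
For every $h\in G$, Cauchy's formula reads
\[
\Phi_\nu(h)=\oint_{|z|=1}(1+z^2)^d\,\Phi_{\nu(z)}(h)\,
\frac{dz}{2\pi\imath z}.
\]
Multiply it by $\phi_s(gh^{-1})$ and integrate over $h$. By \eqref{sup} the
double integral converges absolutely. Hence so does $(\phi_s*\Phi_\nu)(g)$,
and
\[
(\phi_s*\Phi_\nu)(g)=\oint_{|z|=1}(1+z^2)^d\,L_\infty(s,\nu(z))\,
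\Phi_{\nu(z)}(g)\,\frac{dz}{2\pi\imath z}=L_\infty(s,\nu)\,\Phi_\nu(g),
\]
because $L_\infty(s,\nu(z))$ is holomorphic near the closed disc. $\Box$

\medskip
The two parts together give the eigenvalue equation of the Toda chain Baxter
operator, which is derived in \cite{GLO1} from the Givental recursion.

\begin{cor}
For $\nu\in\CC^n$ and $\re s>\max_j\re\nu_j$,
\[
\int_{\RR^n}\CQ^{(1)}_s(x,y)\,\Phi_\nu(e^y)\,dy
=L_\infty(s,\nu)\,\Phi_\nu(e^x).
\]
\end{cor}

\subsection{Range of validity}

We close with two remarks that are not needed for the proof.

First, the half-plane in Theorem \ref{main} cannot be enlarged. Let
$m=\max_j\re\nu_j$ and $\Phi_\nu(g)\ne0$, and suppose that
$(\phi_{s_0}*\Phi_\nu)(g)$ converges absolutely for some $s_0$ with
$\re s_0\le m$. In the strip $m<\re s<m+1$ we have
$|\phi_s|\le|\phi_{s_0}|+\phi_{m+1}$, so the left side of \eqref{eigen} is
bounded there. But the right side has a pole on the line $\re s=m$.

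Second, Theorem \ref{classical} is needed only to define $\Phi_\nu$ and to
secure convergence. The eigenvalue is the same for every matrix element
$F(g)=\psi\big(k\mapsto\varphi_\nu(gk)\big)$, where $\psi$ is a distribution
on $K$. This follows from Corollary \ref{free} by Selberg's principle
\cite{Se}. Let $\re s>m$, and let $\phi_s^R$ be $\phi_s$ cut off to the compact
$K$-biinvariant set where the operator norms of $h$ and $h^{-1}$ are at most
$R$. The function $\phi_s^R*\varphi_\nu$ transforms like $\varphi_\nu$ under
$g\mapsto kge^xu$, so it equals $\Lambda_R\varphi_\nu$ for a constant
$\Lambda_R$. The distribution $\psi$ commutes with integration of a smooth
family over a compact set, whence $\phi_s^R*F=\Lambda_RF$. By Corollary
\ref{free}, $\Lambda_R\to L_\infty(s,\nu)$ as $R\to\infty$. Thus
$\phi_s*F=L_\infty(s,\nu)F$ wherever the convolution converges absolutely.

\end{document}
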